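# A short proof of the variance formula for thin elliptic annuli over $\mathbb F_q[T]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yiasemides computed the variance, over short intervals in $\mathbb F_q[T]$, of the number of representations by the form $UE^2+VF^2$. His proof rests on a structure theory of Hankel matrices. We give a short elementary proof. A difference of squares, the equality of row and column rank, and a linear congruence yield one exact formula, from which all three cases of his theorem follow. We obtain a wider range and a smaller error term, and we correct some errors in the printed statement.

## 1. Introduction

Let $q$ be an odd prime power and $\mathcal A=\mathbb F_q[T]$. Put $|B|=q^{\deg B}$, with $\deg 0=-\infty$. Let $\mathcal M_i$ be the set of monic polynomials of degree $i$, and $\mathcal A_{<i}$ the set of all polynomials of degree less than $i$. Thus $\mathcal A_{<i}=\{0\}$ for $i\le 0$. Greatest common divisors are monic, $P$ denotes a monic irreducible, and all implied constants in our results are absolute.

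Let $U,V$ be coprime monic polynomials whose degrees $u,v$ have opposite parity. For $0\le h\le n$ and $A\in\mathcal M_n$, put
$$N(A)=\#\{(E,F)\in\mathcal A^2:\ \deg(UE^2+VF^2-A)<h\}.$$
Let $\operatorname{Var}(n,h)$ be the variance of $N(A)$ for $A$ uniform in $\mathcal M_n$.

### Previous work

This is the function field analogue of the lattice point variance in thin elliptic annuli studied by Bleher and Lebowitz [BL]. The best previous result is due to Yiasemides [Y, Theorem 1.3]. It has three cases: the variance vanishes for long intervals, has an exact formula for $h$ just above $n/2$, and has an asymptotic formula for short intervals with $h\ge 3(\deg UV+1)$.

His proof is the only one I know of. It uses the enumeration and kernel structure of Hankel matrices and the evaluation of their quadratic exponential sums, developed in [Y1, Y2] and extended in [Y]. It also uses Dirichlet characters, fourth moment estimates and a contour integral. Related correlation problems, for the divisor function and for convolutions $1*\chi$, are treated in [ABR, Af, FLMS].

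### Results

The problem is symmetric in $U$ and $V$, so **we label them so that $u\equiv n\pmod 2$**. This treats both parities of $n$ at once. Put
$$d=u+v=2g+1,\qquad a=\frac{n-u}2,\qquad b=\frac{n-v+1}2,\qquad m=\frac{n+u}2,\qquad k=m-h.$$
Then
$$a+m=n,\qquad a+b=n-g,\qquad m-b=g,\qquad v+b=a+g+1. \tag{1}$$
We assume $a,b\ge0$, as is implicit in the computation of the mean in [Y]. The remaining degenerate values of $n$ are dealt with in Section 4.

**Theorem 1.** *Let $\mathcal D$ be the set of $(x,y)\in\mathcal A^2$ with $x\ne0$, $\deg x<k$ and $\deg y<\deg(Vx)-g$. Then*
$$\operatorname{Var}(n,h)=4q^{h-g-k}\sum_{(x,y)\in\mathcal D}\frac{\max\big(q^g,\,|\gcd(Vx,Uy)|\big)}{|Vx|}+\mathcal E,$$
*where $\mathcal E=0$ if $h\ge d-1$ or $h\ge m$, and $|\mathcal E|\le 4q^g$ always.*

To state Yiasemides's theorem, let $e_P$ be the exponent of $P$ in $UV$, and put
$$M(U,V)=\frac1{|UV|}\prod_{P\mid UV}\Big(1+\frac{|P|-1}{|P|+1}\,e_P\Big),$$
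$$f(n,h)=\frac{4(q-1)}{q^{1/2}|UV|^{3/2}}\sum_{j=0}^{k-1}q^{j+1-k}
\sum_{\substack{B_1\in\mathcal A_{<u-j},\ B_2\in\mathcal M_j\\ \gcd(B_2,U)\mid B_1}}|\gcd(B_2,U)|
\sum_{\substack{C_1\in\mathcal A_{<g-j},\ C_2\in\mathcal A_{<j+v-g}\\ \gcd(C_2,V)\mid C_1}}|\gcd(C_2,V)|. \tag{2}$$

**Theorem 2.** *Let $\mathcal E$ be as in Theorem 1.*

(i) *If $h\ge m$, then $\operatorname{Var}(n,h)=0$.*

(ii) *If $n/2-1\le h<m$, then $\operatorname{Var}(n,h)=q^hf(n,h)+\mathcal E$. In particular, $\operatorname{Var}(n,h)=q^hf(n,h)$ if also $h\ge d-1$. Throughout the range $n/2-1\le h<m$,*
$$f(n,h)=4(q-1)q^{-g-k}\sum_{j=0}^{k-1}\max\big(q^{g-v},\,2q^j-q^{g-v}\big)\le 8q^{-\min(g,v)}.$$

(iii) *If $0\le h\le m$, then*
$$\operatorname{Var}(n,h)=4(q-1)q^hM(U,V)\Big(\frac n2-h+O(d)\Big)+O\big(q^{h-\min(g,v)}\big)+\mathcal E .$$
*In particular, for $g\le h\le m$,*
$$\operatorname{Var}(n,h)=4(q-1)q^hM(U,V)\Big(\frac n2-h\Big)+O(q^h). \tag{3}$$
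*For fixed $q,U,V$, the variance is asymptotic to the main term of (3) whenever $h\ge 0$ and $n/2-h\to\infty$.*

Theorem 2 is [Y, Theorem 1.3], corrected and strengthened. The printed statement is false as it stands. For example, it is off by a factor $|UV|$ in Case 2 and by a factor $q$ in Case 3. Section 4 lists the corrections, shows that they are necessary, and checks that the whole corrected statement follows from Theorem 2.

**What is new.** The main contribution is the proof, in Sections 2 and 3, which uses no result from [Y, Y1, Y2]. Theorem 1 and the closed form in (ii) are also new. In (iii), the hypothesis $h\ge3(d+1)$ is removed, and (3) improves the error term of [Y] from $O(q^{h+3/2}d)$ to $O(q^h)$. The gap between Cases 2 and 3 of [Y] is now covered.

The individual tools are classical. Step 1 below is Weyl differencing, and Lemma 3 is a linear algebra form of Poisson summation. Fixing the two short variables of a determinant equation and solving for the two long ones is the method of [ABR, §7]; see also [Af].

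## 2. Proof of Theorem 1

For monic $D$ and any integer $i$,
$$|D|\cdot\#\{R\in\mathcal A_{<i}: D\mid R\}=\max(q^i,|D|). \tag{4}$$

**Lemma 3.** *Let $Q\in\mathcal M_m$ and $C\in\mathcal A$, and put*
$$\rho(i,j)=\#\{(Z,R)\in\mathcal A_{<i}\times\mathcal A_{<j}:\ CZ\equiv R \pmod Q\}.$$
*If $0\le b\le m$ and $h\ge0$, then $\rho(b,h)=q^{b+h-m}\rho(m-h,m-b)$.*

*Proof.* If $h\ge m$, then $\rho(b,h)=q^bq^{h-m}$ and $\rho(m-h,m-b)=1$. So assume $h<m$.

Identify $\mathcal A/(Q)$ with $\mathcal A_{<m}$. Let $\langle Z,x\rangle$ be the coefficient of $T^{m-1}$ in the remainder of $Zx$ modulo $Q$. For $0\le i\le m$, the orthogonal complement of $\mathcal A_{<i}$ is $\mathcal A_{<m-i}$. Indeed, products of elements of these two spaces have degree at most $m-2$, while a polynomial of degree $e$ with $m-i\le e<m$ pairs nontrivially with $T^{m-1-e}\in\mathcal A_{<i}$.

Hence the bilinear form $\langle CZ,x\rangle=\langle Z,Cx\rangle$ on $\mathcal A_{<b}\times\mathcal A_{<m-h}$ has left kernel of size $\rho(b,h)$ and right kernel of size $\rho(m-h,m-b)$. If its rank is $r$, these sizes are $q^{b-r}$ and $q^{m-h-r}$. ∎

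**Step 1: difference of squares.** Since $u$ and $v$ have opposite parity, the leading terms of $UE^2$ and $VF^2$ cannot cancel. So $UE^2+VF^2\in\mathcal M_n$ exactly when $E\in\pm\mathcal M_a$ and $F\in\mathcal A_{<b}$. The mean of $N$ is therefore
$$\mu=2q^{h+a+b-n}=2q^{h-g}.$$
The mean of $N^2$ is $4q^{h-n}J_h$, where $J_h$ counts the $E_1,E_2\in\mathcal M_a$ and $F_1,F_2\in\mathcal A_{<b}$ for which
$$R:=U(E_1^2-E_2^2)+V(F_1^2-F_2^2)\in\mathcal A_{<h}.$$
Put
$$X=\tfrac12(E_1+E_2),\quad X'=2(E_1-E_2),\quad Y=F_1+F_2,\quad Z=F_1-F_2.$$
As $q$ is odd, these range freely over $\mathcal M_a$, $\mathcal A_{<a}$, $\mathcal A_{<b}$, $\mathcal A_{<b}$, and $R=UXX'+VYZ$. The condition $\deg X'<a$ follows from this equation, because $\deg(R-VYZ)<n$ and $\deg(UX)=m=n-a$. Eliminating $X'$ gives
$$J_h=\sum_{X\in\mathcal M_a}\ \sum_{Y\in\mathcal A_{<b}}\#\{(Z,R)\in\mathcal A_{<b}\times\mathcal A_{<h}:\ VYZ\equiv R\pmod{UX}\}. \tag{5}$$

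**Step 2: duality.** Apply Lemma 3 with $Q=UX$ and $C=VY$. Since $m-b=g$, the summand in (5) equals
$$q^{h-g}\,\#\{(x,R)\in\mathcal A_{<k}\times\mathcal A_{<g}:\ VYx\equiv R\pmod{UX}\}.$$
Write $VYx-R=UXy$. Then the mean of $N^2$ is $4q^{2h-n-g}$ times the number of solutions of
$$\deg(VxY-UyX)<g,\qquad X\in\mathcal M_a,\quad Y\in\mathcal A_{<b},\quad x\in\mathcal A_{<k},\quad y\in\mathcal A. \tag{6}$$

If $x=0$, then $y=0$, since $\deg(UX)=m\ge g$. These solutions contribute $4q^{2h-n-g}q^{a+b}=\mu^2$. So the variance is the contribution of the solutions with $x\neq0$.

Let $x\ne0$. By (1), $\deg(Vx)+b>g$. Hence, whenever $X\in\mathcal M_a$ and $\deg(VxY-UyX)<g$,
$$\begin{aligned}\deg Y<b&\iff\deg(VxY)<\deg(Vx)+b\\&\iff\deg(UyX)<\deg(Vx)+b\iff\deg y<\deg(Vx)-g.\end{aligned}$$
We may therefore replace the restriction on $Y$ in (6) by $(x,y)\in\mathcal D$. Eliminating $Y$ gives the exact identity
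$$\operatorname{Var}(n,h)=4q^{2h-n-g}\sum_{(x,y)\in\mathcal D}\nu(x,y), \tag{7}$$
where
$$\nu(x,y)=\#\{(X,R)\in\mathcal M_a\times\mathcal A_{<g}:\ UyX\equiv R\pmod{Vx}\}.$$

**Step 3: a linear congruence.** Let $D=\gcd(Vx,Uy)$. The congruence is soluble in $X\in\mathcal A$ exactly when $D\mid R$. By (4), there are $\max(q^g,|D|)/|D|\le q^g$ such $R$. For each of them the solutions form one residue class modulo $Vx/D$.

If $\deg(Vx/D)\le a$, this class contains exactly $q^a|D|/|Vx|$ elements of $\mathcal M_a$. Otherwise it contains $0$ or $1$ elements, while $0<q^a|D|/|Vx|<1$. Thus
$$\nu(x,y)=q^a\,\frac{\max(q^g,|D|)}{|Vx|}+\delta(x,y),$$
where $|\delta(x,y)|\le q^g$, and $\delta(x,y)=0$ if $\deg(Vx/D)\le a$. Since $2h-n-g+a=h-g-k$, substitution in (7) gives the formula of Theorem 1, with
$$\mathcal E=4q^{2h-n-g}\sum_{(x,y)\in\mathcal D}\delta(x,y).$$

If $h\ge m$, then $\mathcal D$ is empty. If $h\ge d-1$, every $\delta(x,y)$ vanishes, because
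$$\deg(Vx)\le v+k-1=a+d-1-h\le a.$$
In general $\delta(x,0)=0$, since $Vx/D$ is then constant. At most $q^k q^{v+k-1-g}=q^{n+g-2h}$ pairs in $\mathcal D$ have $y\ne0$. Hence $|\mathcal E|\le4q^g$. ∎

## 3. Proof of Theorem 2

Part (i) is the case in which $\mathcal D$ is empty.

For the other parts, scale $x$ to be monic. Theorem 1 becomes $\operatorname{Var}(n,h)=q^h\Sigma+\mathcal E$, where
$$\Sigma=4(q-1)q^{-g-k}\sum_{j=0}^{k-1}q^{-v-j}\sum_{x\in\mathcal M_j}\ \sum_{y\in\mathcal A_{<j+v-g}}\max\big(q^g,|\gcd(Vx,Uy)|\big). \tag{8}$$
Let $\Sigma_0$ be the same expression with the maximum replaced by $q^g$ whenever $y\ne0$. Its sum over $y$ is
$$\max(q^g,q^{v+j})+\max(0,\,q^{v+j}-q^g)=q^v\omega_j,\qquad \omega_j:=\max(q^{g-v},\,2q^j-q^{g-v}). \tag{9}$$
Since $\omega_j\le 2q^j\max(1,q^{g-v})$, we have
$$\Sigma_0=4(q-1)q^{-g-k}\sum_{j=0}^{k-1}\omega_j\le 8q^{-\min(g,v)}. \tag{10}$$

### Part (ii)

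Here $h\ge n/2-1$, so every $j\le k-1$ satisfies $2j\le u$. Each nonzero $y$ in (8) therefore satisfies
$$q^j|y|\le q^{2j+v-g-1}\le q^g. \tag{11}$$
Now $\gcd(Vx,Uy)$ divides both $Vxy$ and $Uxy$, so it divides $xy$. By (11), $\Sigma=\Sigma_0$.

It remains to check that $f(n,h)=\Sigma_0$. Use (4) to sum over $B_1$ and $C_1$ in (2). As $2j\le u$, the first inner sum is
$$\sum_{B_2\in\mathcal M_j}\max\big(q^{u-j},|\gcd(B_2,U)|\big)=q^u.$$
By (11) and (9), the second is
$$q^{-j}\sum_{y\in\mathcal A_{<j+v-g}}\max\big(q^g,\,q^j|\gcd(y,V)|\big)=q^{v-j}\omega_j.$$
Since $q^{1/2}|UV|^{3/2}=q^{g+1+u+v}$, we get $f(n,h)=\Sigma_0$. ∎

### Part (iii)

We need the average of a gcd. Put $\kappa=|UV|\,M(U,V)$.

**Lemma 4.** *For $j\ge0$,*
$$\Gamma_j:=q^{-(2j+v-g)}\sum_{x\in\mathcal M_j}\ \sum_{0\ne y\in\mathcal A_{<j+v-g}}|\gcd(Vx,Uy)|=(1-q^{-1})\kappa j+O(\kappa d).$$

*Proof.* Let $\phi$ be Euler's function on $\mathcal A$. For monic $D$ put
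$$\lambda(D)=\frac{\phi(D)\,|\gcd(D,UV)|}{|D|^2},\qquad \lambda_i=\sum_{D\in\mathcal M_i}\lambda(D).$$
We first show that
$$0\le\lambda_i\le\kappa,\qquad \sum_{i\le j}\lambda_i=(1-q^{-1})\kappa j+O(\kappa d). \tag{12}$$

The function $\lambda$ is multiplicative. Write $p=|P|$, $e=e_P$ and $w=z^{\deg P}$. Then $\lambda(P^i)=(1-1/p)\,p^{\min(0,e-i)}$ for $i\ge1$. Comparing coefficients gives
$$(1-w/p)\sum_{i\ge0}\lambda(P^i)w^i=1-w/p^2+(1-1/p)^2(w+\dots+w^e),$$
where the last sum is empty if $e=0$. Since $\prod_P(1-z^{\deg P})=1-qz$, it follows that
$$\sum_{i\ge0}\lambda_iz^i=\frac{1-z/q}{1-z}\,K(z),\qquad K(z)=\prod_{P\mid UV}\Big(1+(1-1/p)^2\,\frac{w+\dots+w^e}{1-w/p^2}\Big).$$

The series $K(z)=\sum c_lz^l$ has nonnegative coefficients, and $K(1)=\kappa$. At $z=1$, the logarithmic derivative of the factor at $P$ is at most that of its second summand, namely
$$\Big(\frac{e+1}2+\frac1{p^2-1}\Big)\deg P\le2e\deg P.$$
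So $\sum lc_l=K'(1)\le2d\kappa$. Also
$$\frac{1-z/q}{1-z}=1+(1-q^{-1})(z+z^2+\cdots).$$
Hence $\lambda_i\le\kappa$, and
$$\sum_{i\le j}\lambda_i=\sum_{l\le j}c_l\big(1+(1-q^{-1})(j-l)\big)=(1-q^{-1})\kappa j+O\Big(\sum_{l\ge0}(1+l)c_l\Big).$$
This proves (12).

Now write $|\gcd(Vx,Uy)|=\sum\phi(D)$, summed over the monic common divisors $D$ of $Vx$ and $Uy$. For a given $D$:

- the number of $x\in\mathcal M_j$ with $D\mid Vx$ is $q^j|\gcd(D,V)|/|D|$ if this is at least $1$, and is $0$ otherwise;
- the number of nonzero $y\in\mathcal A_{<j+v-g}$ with $D\mid Uy$ is $\max\big(0,\ q^{j+v-g}|\gcd(D,U)|/|D|-1\big)$.

As $U$ and $V$ are coprime, we obtain $\Gamma_j=\sum_D\lambda(D)\theta(D)$, where $0\le\theta(D)\le1$ and
$$\theta(D)=0\ \text{ if }\deg D>j+d,\qquad 1-\theta(D)\le q^{\deg D-(j-d)}\ \text{ if }\deg D\le j-d.$$
Since $\lambda_i\le\kappa$, it follows that $\Gamma_j=\sum_{i\le j}\lambda_i+O(\kappa d)$. Now apply (12). ∎

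Let $G$ be obtained from (8) by omitting $y=0$ and replacing the maximum by $|\gcd(Vx,Uy)|$. Then $G\le\Sigma\le G+\Sigma_0$, and
$$G=4q^{-2g}\sum_{j=0}^{k-1}(q-1)q^{j-k}\,\Gamma_j.$$
The weights $(q-1)q^{j-k}$ have sum at most $1$, and
$$\sum_{j=0}^{k-1}(q-1)q^{j-k}j=k-\sum_{i=0}^{k-1}q^{-i}=k+O(1).$$
By Lemma 4, with $d=2g+1$ and $k=n/2-h+u/2$,
$$G=4q^{-2g}(1-q^{-1})\kappa\,\big(k+O(d)\big)=4(q-1)M(U,V)\Big(\frac n2-h+O(d)\Big).$$
Together with (10), this is the first formula of (iii).

Finally, $\kappa\le\prod_P(1+e_P)\le2^d$ and $q\ge3$, so
$$(q-1)M(U,V)\,d\le d\,2^dq^{1-d}\le3d(2/3)^d=O(1).$$
The bound $|\mathcal E|\le4q^g$ now gives both (3) and the last assertion. ∎

## 4. Comparison with the printed statement

Nothing in this section is used in the proofs above.

### Dictionary

In the notation of [Y], $n_1-1=\lfloor n/2\rfloor$ and $n_2-1=\lceil n/2\rceil$. For even $n$,
$$(s,s',t,t')=(u,a,v+1,b-1),$$
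and the summation variable of Case 2 is $r_1=a+1+j$. For odd $n$, exchange the roles of $(U,s,s',B_i)$ and $(V,t,t',C_i)$.

**Case 1** of [Y] is $h\ge m$, which is part (i).

**Case 2** is $\lceil n/2\rceil\le h<m$, which lies in the range of part (ii). The function $f_{U,V}$ of [Y] becomes (2) after correction (b) below. The bound printed for it is $4q^{g+1}(\log_qu)(\log_qv)$. If $u,v\ge2$, then $g\ge2$ and both logarithms are at least $1/q$. The printed bound then exceeds $8$, so it follows from ours. If $\min(u,v)\le1$, it is zero or undefined and cannot hold, since $f>0$. Our bound still applies.

**Case 3** lies in the range of (3). The secondary term $q^{2h-\lceil n/2\rceil}f(n,\lfloor n/2\rfloor)$ displayed in [Y] lies between $0$ and $8q^h$, by (ii). So (3) implies Case 3, after correction (d) below, with a smaller error term.

**Degenerate $n$.** If $a<0$, then $N$ vanishes identically. If $a\ge0>b$, then $F=0$ is forced. In that case $N$ is unchanged on replacing $V$ by a monic irreducible of degree $n+1$, for which $b=0$, and our theorems apply to the new pair. In particular, (i) holds for every $n$.

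### Corrections

**(a) Centring.** The definition of $\Delta_{S_{U,V}}$ in [Y] subtracts $q^{h-g}$. This is a misprint for the mean $2q^{h-g}$, which the proof there uses.

**(b) The function in Case 2.** The printed formula has $|UV|^{1/2}$ where (2) has $|UV|^{3/2}$; a factor $1/|UV|$ is lost in the last substitution of its derivation. It also lets $B_2$ run over monic polynomials of degree at most $j$, although the derivation starts with degree exactly $j$. The first change increases $f$, and so does the second when $k\ge2$. By (ii), both must be undone.

For a direct check, take $U=T^2+1$, $V=T$, $n=4$ and $h=2$. With $E=\pm(T+e)$ and $F=\alpha T+\beta$,
$$UE^2+VF^2=T^4+(2e+\alpha^2)T^3+(e^2+1+2\alpha\beta)T^2+\cdots.$$
Let $A=T^4+A_3T^3+A_2T^2+\cdots$. Each $\alpha\ne0$ determines $e$ and $\beta$. The value $\alpha=0$ gives $q$ pairs $(e,\beta)$ if $A_2=A_3^2/4+1$, and none otherwise. Thus
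$$N(A)=2(q-1)+2q\cdot\mathbf 1[A_2=A_3^2/4+1],$$
and the variance is $4(q-1)$. This agrees with (ii). The printed formula gives $4(q-1)q^3$.

**(c) A missing hypothesis in Case 2.** The evaluation of the character sum in [Y] uses an inequality which, at $r_1=n-h$, requires $h\ge d$. This hypothesis is absent from the statement. Our weaker condition $h\ge d-1$ is automatic in Case 2 once $n\ge2d-3$, and it cannot be relaxed to $h\ge d-2$.

To see this, take $U=T^4+1$, $V=T^3$, $n=10$ and $h=5=d-2$. Then $a=g=3$ and $k=2$. The pairs in $\mathcal D$ with $y\ne0$ are $(T-c,1)$ with $c\in\mathbb F_q$, up to scaling each coordinate. For $X\in\mathcal M_3$,
$$UX\equiv X+cX(c)T^3\pmod{T^3(T-c)}.$$
So $\nu(T-c,1)$ counts the $X\in\mathcal M_3$ with $1+cX(c)=0$. It has the expected value $q^2$ if $c\ne0$, but it is $0$ if $c=0$. Hence $\mathcal E=-4(q-1)^2/q\ne0$. For such small $h$, the exact variance is still given by (7).

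**(d) The constant in Case 3.** The printed constant $4(1-q^{-1})$ should be $4(q-1)$. In Step 2 of Case 3 of [Y], the last entry of the Hankel sequence is deleted without multiplying by its $q$ possible values.

Here is a check that uses neither Lemma 3 nor Lemma 4. Take $U=1$, $V=T$ and $n$ even, so that $M(1,T)=2/(q+1)$. A monic $B$ has $2r(B)$ representations, where $r(B)$ counts the ideals of norm $(B)$ in $\mathbb F_q[\sqrt{-T}\,]$. Comparing Euler factors at split, inert and ramified primes gives
$$\sum_{B\text{ monic}}r(B)^2z^{\deg B}=\frac{1-qz^2}{(1-qz)^2(1+z)}.$$
Therefore $J_0\sim nq^n(q-1)/(q+1)$.

In this example $Z$ runs over all residues modulo $X$ in (5), so
$$J_h=\sum_{X,Y}\max\big(q^h,|\gcd(X,TY)|\big)=J_0+O(q^{n+h}).$$
For every fixed $h$ it follows that
$$\operatorname{Var}(n,h)\sim4q^hn\,\frac{q-1}{q+1}=4(q-1)q^hM(1,T)\,\frac n2 .$$
This agrees with (iii), and is $q$ times the printed asymptotic.
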